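# Superprocesses with Population-Dependent Stable-Like Branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the martingale problem is well-posed for super-Brownian motion on $\mathbb R^d$, $d\ge1$, with a pure-jump branching mechanism that depends on the position and on the current population. The branching intensity, the stability index $\alpha\in(1,2)$, the large jumps and the growth rate may all depend on the population. The dependence is Lipschitz for the bounded Lipschitz distance and need not be small. The initial measure is assumed to have finite moments. This settles the uniqueness problem for state-dependent branching in the stable-like case. For uniqueness, we take Poisson samples of a solution at finitely many intensities and couple them with an autonomous particle system. The sparsest sample is matched by a change of measure, and the remaining discrepancy is strongly subcritical. Existence follows by particle approximation.

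## 1 Introduction

Notation: We write $M$ for the finite measures on $\mathbb R^d$ with the weak topology, and $\mu(f)=\int f\,d\mu$. For a function $f$ and a signed measure $\mu$ put
$$\|f\|_{BL}=\sup|f|+\operatorname{Lip}(f),\qquad \|\mu\|=\sup\{\mu(f):\|f\|_{BL}\le1\}.$$
The norm $\|f\|_{BL(O)}$ is that of the restriction of $f$ to a set $O$. Let $\varphi_l(x)=(1+|x|^2)^l$, and let $M_*$ be the set of $\mu\in M$ with $\mu(\varphi_l)<\infty$ for all $l$. Let $\mathcal D$ consist of the $f\in C_b^2(\mathbb R^d)$ with $\inf f>0$, and put $F_f(\mu)=e^{-\mu(f)}$. The open ball of radius $L$ about the origin is $B_L$.

Super-Brownian motion with branching mechanism $\Psi(x,z)$ is characterized by a martingale problem, and uniqueness comes from the log-Laplace equation; see El Karoui and Roelly [9]. When reproduction is regulated by the population, the mechanism becomes a function $\Psi(\mu,x,z)$ of the current state $\mu$. The generator is then
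$$\mathcal LF_f(\mu)=e^{-\mu(f)}\int\Big[\Psi(\mu,x,f(x))-\tfrac12\Delta f(x)\Big]\mu(dx),\qquad f\in\mathcal D,\tag{1.1}$$
and the log-Laplace equation is lost.

Two kinds of interaction are well understood. Dawson's Girsanov theorem [5] handles an interactive growth rate, and interactive motion was treated by Perkins [20] and by Donnelly and Kurtz [7]. Uniqueness with interaction in the branching itself was posed as an open problem in [21, Section V.5], for $\Psi=\gamma(\mu,x)z^2$. It appears as a hypothesis in the convergence theorem [10, Corollary 2.11]. For quadratic branching there are results of Bass and Perkins [2] on countable spaces, and of Ji, Xiong and Yang [14] and Li, Xiong and Yang [17] for density-dependent rates on the line. Dawson and March [6] give a perturbative result for Fleming–Viot processes.

Less is known for discontinuous branching. Berzunza, Sturm and Winter [4] allow competition through the linear term of $\Psi$. Their uniqueness proof relies on the diffusion part of the mechanism, and they leave the general case open. Stable branching at a rate that is a power of the density was introduced by Mytnik [19], and uniqueness for some exponents in dimension one is proved in [18, 22]. For a rate that is a smooth function of local averages of $\mu$, we know of no general uniqueness theorem, even when $\Psi=\gamma(\mu,x)z^\alpha$ with a constant $\alpha\in(1,2)$.

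We consider mechanisms of the form
$$\Psi(\mu,x,z)=b(\mu,x)z+\int_0^\infty(e^{-zr}-1+zr)\,\pi(\mu,x,dr),\tag{1.2}$$
where $b$ is bounded below and $\pi$ is a Borel kernel. Thus mass $r\delta_x$ is added at rate $\mu(dx)\pi(\mu,x,dr)$. Call a function $g(\mu,x)$ *$C_0$-regular* if
$$\|g(\mu,\cdot)\|_{BL}\le C_0,\qquad\|g(\mu,\cdot)-g(\nu,\cdot)\|_{BL}\le C_0\|\mu-\nu\|.$$
We assume that for every $R$ there are $C_0$ and $1<\alpha_0\le\alpha_1<2$ such that, on the measures of mass at most $R$:

(i) $b$ is $C_0$-regular.

(ii) On $(0,1)$ we have $\pi(\mu,x,dr)=c(\mu,x,r)\,r^{-1-\alpha(\mu,x)}dr$. The functions $\alpha$ and $c(\cdot,\cdot,r)$ are $C_0$-regular, $c\ge1/C_0$, and $\alpha_0\le\alpha\le\alpha_1$.

(iii) For every Borel set $B\subset[1,\infty)$, the function $\int_Br\,\pi(\mu,x,dr)$ is $C_0$-regular.

The kernel in (ii) is stable-like in the sense of Bass [1]. Our main result, Theorem 3.2, is the following.

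*Under (i)–(iii), for every $d\ge1$ and $\mu_0\in M_*$, the $(\mathcal L,\mu_0)$-martingale problem has a solution, and its law is unique.*

Changing $c$ or $\alpha$ changes the intensity of arbitrarily small jumps, so the interaction cannot be removed by a Girsanov transformation of the process. We work instead with finite samples of it. The proof of uniqueness has three parts.

First, given a solution $X$, we take Poisson samples of $X_t$ with intensities $N=n_0\ll n_1\ll\dots\ll n_I$, and call $i$ the level. At each fixed time the samples have the law of a finite branching particle system. Its rates are averages of those given by $\Psi(\mu,\cdot,\cdot)$, over measures $\mu$ close to the empirical measure of level $I$. This is a discrete-level form of the Poisson representation of Kurtz and Rodrigues [16] and of the skeleton decompositions in [3, 8], combined with Markovian projection in the manner of Gyöngy [12].

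Second, we couple this system with an autonomous one, whose rates are evaluated at its own empirical measure. The particles of level $0$ carry the jumps of size much larger than $1/N$, and we force them to be the same in both systems. Without those jumps the population is subcritical, and it decays at rate at least of order $N^{\alpha-1}$. This keeps the two systems within distance $N^{-1+\delta}$, for a small $\delta$. Separating the large jumps from a subcritical remainder is the localization technique of Stroock, in the measure-valued form given by He [13]. There the threshold is fixed, while here it tends to zero.

Third, we undo the forcing by a change of measure, as in the generalized couplings of Kulik and Scheutzow [15]. About $N^\alpha$ events have their rates altered by a relative amount $N^{-1+\delta}$. The cost is about $N^{\alpha-2+2\delta}$, which tends to zero.

Section 2 contains the proof of uniqueness. In Section 3 we construct the process from particle systems and prove the main theorem. Section 4 gives examples.

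**Remark 1.1.** We say that (i)–(iii) hold *uniformly* if $C_0,\alpha_0,\alpha_1$ do not depend on $R$. This is assumed after Lemma 2.1 and removed in Section 3.2. It implies that $\int(r\wedge r^2)\pi(\mu,x,dr)$ is bounded and that $|\Psi(\mu,x,z)|\le C(z+z^2)$.

## 2 Uniqueness

### 2.1 Poisson samples of a solution

**Definition 2.1.** A càdlàg $M$-valued process $X$ solves the $(\mathcal L,\mu_0)$-martingale problem if $X_0=\mu_0$ and $F_f(X_t)-\int_0^t\mathcal LF_f(X_s)ds$ is a local martingale for every $f\in\mathcal D$.

**Lemma 2.1.** *Let $X$ be a solution with $\mu_0\in M_*$. For each integer $l\ge0$ there is $C_l\ge0$, depending only on $l$, $d$ and $\inf b$, such that*
$$\mathbf EX_t(\varphi_l)\le e^{C_lt}\mu_0(\varphi_l),\qquad \mathbf P\Big(\sup_{s\le t}X_s(\varphi_l)>R\Big)\le e^{C_lt}\mu_0(\varphi_l)/R.$$
*In particular, $X$ almost surely never leaves $M_*$.*

**Proof.** The function $\phi=\varphi_l/(1+\delta\varphi_l)$ belongs to $\mathcal D$, and $\Delta\phi\le C\phi$ uniformly in $\delta>0$. Let $u>0$ and $y=u\mu(\phi)$. Since $\Psi(\mu,x,z)\ge z\inf b$,
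$$-\mathcal LF_{u\phi}(\mu)\le C_l\,ye^{-y}\le C_l(1-e^{-y}).$$
Hence $e^{-C_lt}(1-e^{-uX_t(\phi)})/u$ is a supermartingale. Let $u\downarrow0$, apply the maximal inequality, and let $\delta\downarrow0$. Both limits are monotone. ∎

From now on (i)–(iii) hold uniformly. Fix $\mu_0\in M_*$, a solution $X$ and a time $T>0$. Put $p=5d+4$, choose an integer $k$ with
$$k(\alpha_0-1)\ge2p+5,\qquad k(2-\alpha_1)\ge2p+18,\qquad k\ge(p+10)(2d+2),\tag{2.1}$$
and put $I=(k+2)(2d+2)$. For a large integer $L$ define
$$N=L^k,\qquad n_i=NL^i,\qquad N_i=n_0+\dots+n_i\quad(0\le i\le I),\qquad N_{-1}=0,$$
$$K=n_I,\qquad\bar K=K^{2I+1},\qquad\varepsilon=L^{p+8}/N,\qquad\Lambda=(\log L)^2.$$
Note that $\varepsilon\le L^{-4}$. Constants $C$ may depend on $d,T,\mu_0,C_0,\alpha_0,\alpha_1$, but not on $L$. The symbol $o(\cdot)$ refers to $L\to\infty$, and is uniform in time and in the state.

Let $\Gamma$ be the space of finite configurations $\eta$ of particles $(x,i)\in\mathbb R^d\times\{0,\dots,I\}$. Write $|\eta|$ for the number of particles, and
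$$Z_i=Z_i(\eta)=n_i^{-1}\sum_{x:(x,i)\in\eta}\delta_x.$$
In an *event* $m=(m_0,\dots,m_I)$, a particle is replaced by $m_j$ particles of level $j$ at its position, for each $j$. Suppressing the arguments $(\mu,x)$, define the rates for a particle of level $i$ by
$$\begin{aligned}
q_i(m)&=\frac1{n_i}\int\prod_{j=0}^Ie^{-n_jr}\frac{(n_jr)^{m_j}}{m_j!}\,\pi(dr)\quad\text{if }\sum_jm_j\ge2\text{ and }i=\min\{j:m_j>0\},\\
q_i(0)&=\frac{\Psi(N_i)-\Psi(N_{i-1})}{n_i},
\end{aligned}\tag{2.2}$$
and $q_i(m)=0$ otherwise. By (ii), $\Psi(N)>0$ for large $L$. Since $\Psi$ is convex and $\Psi(0)=0$, all the rates are nonnegative.

For $s\in[0,1]^{I+1}$, with $s^m=\prod_js_j^{m_j}$ and $z=\sum_in_i(1-s_i)$, we have
$$\sum_in_i\sum_mq_i(m)(s^m-s_i)=\Psi(z).\tag{2.3}$$
Indeed, put $\zeta(r)=\sum_i(1-s_i)(e^{-N_{i-1}r}-e^{-N_ir})$. The events $m\ne0$ contribute $\int(e^{-zr}-1+\zeta(r))\pi(dr)$, and the deaths contribute $bz+\int(zr-\zeta(r))\pi(dr)$.

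Next put
$$a_i=\int r\,(e^{-N_{i-1}r}-e^{-N_ir})\,\pi(dr).$$
The formula for the mean of a Poisson variable gives
$$\frac{n_i}{n_j}\sum_mq_i(m)m_j=a_i\quad(i<j),\qquad\sum_mq_j(m)(m_j-1)=-b-\sum_{i<j}a_i.\tag{2.4}$$
By Remark 1.1, $\sum_mq_i(m)\le CK^2/N$, and $\sum_mq_i(m)m_j\le CK$ for $i<j$. Both bounds are $o(K^2)$.

A *Poisson sample* of $\mu$ is a configuration whose levels are independent Poisson random measures with intensities $n_i\mu$. An *environment* is a Borel probability kernel $\Pi_t(\eta,d\mu)$ from $[0,\infty)\times\Gamma$ to $M$. The system $\mathcal S(\Pi)$ starts from a Poisson sample of $\mu_0$, and its particles follow independent Brownian motions. A particle $(x,i)$ performs the event $m$ at rate $\int q_i(\mu,x,m)\Pi_t(\eta,d\mu)$.

**Lemma 2.2.** *Consider a system of Brownian particles started from a Poisson sample of $\mu_0$, with predictable event rates. Suppose that each particle has total rate at most $K^2$ and produces no particles of lower level. Suppose also that it increases its own level at net mean rate at most $C_0$, and each higher level at mean rate at most $K^2$. Then the system does not explode, and with probability $1-o(1)$, for all $t\le T$,*
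$$Z_0(1)<L,\qquad|\eta_t|<\bar K,\qquad\text{all particles lie in }B_L.\tag{2.5}$$
*This applies to every $\mathcal S(\Pi)$.*

**Proof.** Fix $l$, independent of $L$, with $L^{2l}\ge\bar K$. Put $W_t=\sum_{(x,i)\in\eta_t}K^{-2i}\varphi_l(x)$. Then $e^{-Ct}W_t$ and $e^{-C_0t}Z_0(1)$ are nonnegative local supermartingales, with initial means at most $CN$ and $\mu_0(1)$. This excludes explosion. With probability $1-o(1)$ we have $W_t<K$ and $Z_0(1)<L$ on $[0,T]$, and these imply (2.5). ∎

For each $t$, let $\hat\eta_t$ be, conditionally on $X_t$, a Poisson sample of $X_t$. Let $\nu_t$ be its law. Define an environment $\hat\Pi$ by the disintegration
$$dt\,\mathbf P(\hat\eta_t\in d\eta,\,X_t\in d\mu)=dt\,\nu_t(d\eta)\,\hat\Pi_t(\eta,d\mu).$$

**Lemma 2.3.** *For every $t$, the state of $\mathcal S(\hat\Pi)$ at time $t$ has law $\nu_t$.*

**Proof.** Let $H_t$ be the semigroup of the independent motions on $\Gamma$, with generator $\mathcal H$. Let $\mathcal J_t$ be the jump part of the generator of $\mathcal S(\hat\Pi)$. Take nonnegative $g_0,\dots,g_I\in C_b^\infty(\mathbb R^d)$ with $\sup g_i<1$, and put
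$$G_g(\eta)=\prod_{(x,i)\in\eta}g_i(x),\qquad f=\sum_in_i(1-g_i)\in\mathcal D.$$
Then $\nu_t(G_g)=\mathbf EF_f(X_t)$. By Mecke's formula and (2.3), for almost every $t$,
$$\nu_t\big((\mathcal H+\mathcal J_t)G_g\big)=\mathbf E\Big[e^{-X_t(f)}X_t\Big(\sum_i\tfrac{n_i}2\Delta g_i+\Psi(X_t,\cdot,f)\Big)\Big]=\mathbf E\,\mathcal LF_f(X_t).$$
Since $\mathcal LF_f$ is bounded, the martingale problem gives
$$\nu_t(G_g)=\nu_0(G_g)+\int_0^t\nu_s\big((\mathcal H+\mathcal J_s)G_g\big)ds.$$

We have $H_tG_g=G_{P_tg}$, where $P_t$ is the heat semigroup, and this is smooth in $t$ in the supremum norm. The signed measure $\nu_s\mathcal J_s$ has total variation at most $2K^2\mathbf E|\hat\eta_s|$, which is locally bounded by Lemma 2.1. The functions $G_g$ determine finite signed measures on $\Gamma$. Differentiating $s\mapsto\nu_s(H_{t-s}G_g)$ therefore yields
$$\nu_t=\nu_0H_t+\int_0^t\nu_s\mathcal J_sH_{t-s}\,ds.$$
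Write $\mathcal J_s=K^2|\eta|(R_s-1)$ with a Markov kernel $R_s$, and put $H_t^\circ=e^{-K^2|\eta|t}H_t$. The motion preserves $|\eta|$. Variation of constants on each set $\{|\eta|=n\}$ gives
$$\nu_t=\nu_0H^\circ_t+\int_0^t\big(K^2|\eta|\,\nu_s\big)R_sH^\circ_{t-s}\,ds.$$
All terms are positive. By iteration, $\nu_t$ dominates the law of $\mathcal S(\hat\Pi)$ at time $t$, restricted to the event that finitely many real or fictitious jumps have occurred. This event has probability one by Lemma 2.2, so the two probability measures are equal. ∎

Let $\mathcal B_t$ be the event that $\hat\eta_t$ satisfies $Z_0(1)\le L$ together with
$$\|Z_I-X_t\|>1/N\qquad\text{or}\qquad\max_j\|Z_j-X_t\|>L^{-p-8}.$$

**Lemma 2.4.** *For every $l$, $\ \sup_{t\le T+1}\mathbf P(\mathcal B_t)=o(L^{-l})$.*

**Proof.** If $X_t(1)>2L$, the conditional probability that $Z_0(1)\le L$ is at most $e^{-NL/C}$. So suppose $X_t(1)\le2L$. By Lemma 2.1, outside an event of probability $o(L^{-l})$, we have $X_t(B_L^c)\le1/K$ and no particle lies outside $B_L$.

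Given $\delta\in[1/N,1]$, divide $B_L$ into $J\le C(L^2/\delta)^d$ sets of diameter at most $\delta/(10L)$. If the masses of $Z_j$ and $X_t$ differ by at most $\delta/(4J)$ on each set, then
$$\|Z_j-X_t\|\le\frac\delta4+\frac{\delta(4L+1)}{10L}+\frac1K\le\delta.$$
By the Chernoff bound, the condition on the masses fails with conditional probability at most $2J\exp\{-n_j\delta^2/(CJ^2L)\}$. This is at most $2Je^{-L^3/C}$ when $n_j\ge(L^2/\delta)^{2d+2}$. Our choice of $k$ and $I$ allows $\delta=L^{-p-8}$ for every $j$, and $\delta=1/N$ for $j=I$. ∎

**Proposition 2.1.** *There is an environment $\Pi$ with the following properties.*

*(a) If $Z_0(1)\le L$, then $\Pi_t(\eta,\cdot)$ is carried by $\{\mu:\|\mu-Z_I\|\le1/N\}$.*

*(b) The law of $\mathcal S(\Pi)$ at time $T$ is within $o(1)$ of $\nu_T$ in total variation.*

*(c) With probability $1-o(1)$, the system $\mathcal S(\Pi)$ satisfies, for all $t\le T$,*
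$$\max_j\|Z_j-Z_0\|<L^{-p-7}.\tag{2.6}$$

**Proof.** Obtain $\Pi$ from $\hat\Pi$ as follows: whenever $Z_0(1)\le L$, move the mass of $\{\|\mu-Z_I\|>1/N\}$ to the point $Z_I$. This gives (a).

The systems $\mathcal S(\Pi)$ and $\mathcal S(\hat\Pi)$ can be run together so that they separate at rate at most $2K^2|\eta|$ times the mass moved. By Lemmas 2.2–2.4, they separate before $T$ with probability at most
$$o(1)+2K^2\bar K\int_0^T\mathbf P(\mathcal B_t)\,dt=o(1).$$
This proves (b), and it remains to prove (c) for $\mathcal S(\hat\Pi)$.

Let $\sigma$ be the first time at which $Z_0(1)<L$, $|\eta|<\bar K$, and (2.6) fails. Given the past at $\sigma$, with probability at least $1/2$ no event occurs during $(\sigma,\sigma+\bar K^{-4}]$ and the maximal displacements of the particles sum to at most $1$. Each $Z_j$ then moves by at most $1/N$. So $\max_j\|Z_j-Z_0\|>2L^{-p-8}$ throughout that interval. By Lemma 2.3,
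$$\tfrac12\bar K^{-4}\,\mathbf P(\sigma\le T)\le\int_0^{T+1}\mathbf P(\mathcal B_t)\,dt.$$
Now Lemmas 2.2 and 2.4 give (c). ∎

### 2.2 Coupling with an autonomous system

Let $\Pi^0_t(\eta,\cdot)$ be the unit mass at $Z_I(\eta)$. The system $\mathcal S(\Pi^0)$ does not depend on the solution $X$. To compare it with $\mathcal S(\Pi)$ we need estimates on the kernels.

**Lemma 2.5.** *Let $\|\mu-\nu\|\le\varepsilon$ and $x_0\in\mathbb R^d$. Put $\alpha=\alpha(\nu,x_0)$, and let $O$ be the ball of radius $1/L$ about $x_0$. Write $\pi=\pi(\mu,\cdot,\cdot)$ and $\pi'=\pi(\nu,\cdot,\cdot)$. If $N\le n\le2K$ and $|\phi(r)|\le r(1\wedge nr)$, then*
$$\|\pi'(\phi)\|_{BL(O)}\le C\Lambda n^{\alpha-1},\qquad\|\pi(\phi)-\pi'(\phi)\|_{BL(O)}\le C\varepsilon\Lambda n^{\alpha-1}.\tag{2.7}$$
*At every point of $O$,*
$$\int r(1\wedge nr)\,|\pi-\pi'|(dr)\le C\varepsilon\Lambda n^{\alpha-1},\tag{2.8}$$
$$\int(1\wedge N^2r^2)\big(\sqrt{\pi(dr)}-\sqrt{\pi'(dr)}\big)^2\le C(\varepsilon^2\Lambda N^\alpha+\varepsilon).\tag{2.9}$$
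*The same bounds hold when $\pi$ is averaged over such measures $\mu$.*

**Proof.** On $[1,\infty)$, write the positive and negative parts of $\phi(r)/r$ as averages of indicators. By (iii), $\int_{[1,\infty)}\phi\,d\pi$ is $2C_0$-regular. This handles the contribution of $[1,\infty)$ to (2.7). It also bounds the total variation of $\pi-\pi'$ there by $2C_0\varepsilon$, which handles the contribution to (2.9).

On $(0,1)$ let $\rho,\rho'$ be the two densities, and put $\ell=1+\log(1/r)$. By (ii), as functions of $x$,
$$\operatorname{Lip}(\log\rho')\le C\ell,\qquad\|\log(\rho/\rho')\|_{BL}\le C\varepsilon\ell.$$
Put $\hat\rho(r)=\ell^2r^{-1-\alpha-C/L}$. It follows that
$$\|\rho'\|_{BL(O)}\le C\hat\rho,\qquad\|\rho-\rho'\|_{BL(O)}\le C\varepsilon\hat\rho,\qquad\sup_O\big(\sqrt\rho-\sqrt{\rho'}\big)^2\le C\varepsilon^2\hat\rho.$$
Substitute $r=s/n$, and use $n^{1/L}\to1$ and $\log n\le C\log L$. This gives
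$$\int_0^1r(1\wedge nr)\hat\rho\,dr\le C\Lambda n^{\alpha-1},\qquad\int_0^1(1\wedge N^2r^2)\hat\rho\,dr\le C\Lambda N^\alpha,$$
which proves (2.7) and (2.9). Choosing the sign of $\phi$ in (2.7) gives (2.8). All the left sides are convex in $\pi$, so averaging preserves the bounds. ∎

Condition (ii) also gives $C^{-1}n^{\alpha}\le\pi(\nu,x_0,[1/n,2/n])\le Cn^{\alpha}$. Hence, at $(\nu,x_0)$,
$$a_i\ge n_i^{\alpha-1}/C,\qquad q_0(0)\ge N^{\alpha-1}/C.\tag{2.10}$$

We now construct a pair of systems $(\eta,\eta')$. A particle is either *matched*, and then belongs to both systems, or *unmatched*, and then belongs to one of them. Initially all particles are matched and form a Poisson sample of $\mu_0$. All particles follow independent Brownian motions.

Let $U_j$ and $U_j'$ be the parts of $Z_j=Z_j(\eta)$ and $Z_j'=Z_j(\eta')$ formed by unmatched particles, and put
$$V_j=U_j+U_j',\qquad D_j=U_j-U_j'=Z_j-Z_j'.$$
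For the rest of this section, $b,\pi,\Psi,q_i,a_i$ are averaged over $\Pi_t(\eta,d\mu)$, while $b',\pi',q_i',a_i'$ are evaluated at $Z_I'$. All are functions of $x$. By linearity, (2.2)–(2.4) hold for the averaged quantities.

Choose a family $\mathcal C$ of at most $CL^{5d}$ smooth functions $\chi:\mathbb R^d\to[0,1]$ that sum to $1$ on $B_L$. We require that each $\chi$ is supported within distance $CL^{-4}$ of a point $x_\chi$, and that $|\nabla\chi|^2+|\Delta\chi|\le CL^8$. Put
$$v_\chi=Z_0(\chi)+L^{-p},\qquad\theta_j=4^j\varepsilon L.$$
Call a state of the pair *good* if $V_0=0$, both systems satisfy (2.5), $\eta$ satisfies (2.6), and
$$V_j(\chi)<\theta_jv_\chi,\qquad|D_j(\chi)|<L^{-3}\theta_jv_\chi\qquad(1\le j\le I,\ \chi\in\mathcal C).\tag{2.11}$$
In a good state $\sum_\chi v_\chi\le2L$, and therefore
$$Z_j(\chi)\le v_\chi,\qquad V_j(1)\le2L\theta_j,\qquad\|D_I\|\le\sum_\chi|D_I(\chi)|+CL^{-4}V_I(1)\le C\varepsilon/L.\tag{2.12}$$
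By Proposition 2.1(a), $\|\mu-Z_I'\|\le\varepsilon$ for $\Pi_t(\eta,\cdot)$-almost every $\mu$. So Lemma 2.5 applies to $\pi$ and $\pi'$ in every good state.

Call an event of a level $0$ particle *major* if $m_0\ne1$. All other events, at all levels, are *minor*. The second system will be made to copy the major events of the first. This biases its production of higher levels, and we correct the bias through the minor events. Define
$$\lambda(x)=\frac{\int r(1-e^{-Nr}-Nre^{-Nr})\,(\pi'-\pi)(x,dr)}{\int_{1/N}^{2/N}Nr^2e^{-Nr}\,\pi'(x,dr)},\qquad\tilde\pi=\big(1+\lambda1_{[1/N,2/N]}\big)\pi'.\tag{2.13}$$
By (2.8) and (ii), $|\lambda|\le C\varepsilon\Lambda\le1/2$ in good states. For minor events, let $\tilde q_0(m)$ be given by (2.2) with $\tilde\pi$, and let $\tilde q_i=q_i'$ for $i\ge1$.

Let $\tau$ be the first time at which the state is not good. Up to $\tau$ the pair evolves by three rules.

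1. A level $0$ particle performs a major event $m$ at rate $q_0(m)$, in both systems. The offspring are matched.
2. A matched particle performs a minor event $m$ in both systems at rate $q_i\wedge\tilde q_i$, with matched offspring. It performs it only in $\eta$ at rate $(q_i-\tilde q_i)^+$, and only in $\eta'$ at rate $(\tilde q_i-q_i)^+$. In a one-sided event $m\ne0$ the parent stays matched, and the additional particles are unmatched. In a one-sided death the surviving copy becomes unmatched.
3. Unmatched particles use the rates $q_i$ in $\eta$ and $q_i'$ in $\eta'$. Their offspring are unmatched.

After $\tau$ the systems continue independently, with rates $q$ and $q'$. Call the resulting law $\mathbf Q$. Under $\mathbf Q$, the system $\eta$ is $\mathcal S(\Pi)$.

The choice (2.13) ensures that, for every $j\ge1$,
$$\frac N{n_j}\Big[\sum_{m_0\ge2}q_0(m)m_j+\sum_{m_0=1}\tilde q_0(m)m_j\Big]=\int r(1-e^{-Nr})\,\pi'(dr)=a_0'.$$
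Let $\mathcal G$ be the time-dependent generator of the pair in good states. By the last identity and (2.4), for $j\ge1$,
$$\mathcal G\,Z_j(\chi)=Z_j\big(\tfrac12\Delta\chi-b\chi\big)+\sum_{i<j}(Z_i-Z_j)(a_i\chi),\tag{2.14}$$
and the same formula holds with primes on $Z$, $b$ and $a_i$.

**Lemma 2.6.** *Fix $1\le j\le I$ and $\chi\in\mathcal C$, and put $v=v_\chi$ and $\kappa=\sum_{i<j}a_i'(x_\chi)$. Let $(S,\theta)$ be one of the pairs*
$$\big(V_j(\chi),\,\theta_j\big),\qquad\big(D_j(\chi),\,L^{-3}\theta_j\big),\qquad\big(-D_j(\chi),\,L^{-3}\theta_j\big),$$
*and let $u=L^{p+1}/\theta$. Then, in good states,*
$$e^{-uS}\,\mathcal Ge^{uS}\le u\kappa\big[-S+(\tfrac14+o(1))\theta v\big].$$

**Proof.** Write $\alpha=\alpha(Z_I',x_\chi)$ and $\bar a_i=a_i'(x_\chi)$. By (2.10), $\kappa\ge n_{j-1}^{\alpha-1}/C$. With (2.1) and $\alpha_1<2$, this gives
$$\kappa\ge L^{2p+5}/C,\qquad\Lambda^2n_j^{\alpha-1}=o(L\kappa).\tag{2.15}$$

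*Step 1: sizes of the jumps.* A minor event $m$ of a particle of level $i\le j$ changes the mass of level $j$ by $\pm y$, where $y=|m_j-1_{\{i=j\}}|/n_j$. We claim that on the support of $\chi$, with sums over minor events,
$$\begin{aligned}
n_i\sum_m(q_i+\tilde q_i)(m)\,ye^{Ny/4}&\le C\Lambda n_i^{\alpha-1},\\
n_i\sum_m|q_i-\tilde q_i|(m)\,ye^{Ny/4}&\le C\varepsilon\Lambda^2n_i^{\alpha-1}.
\end{aligned}\tag{2.16}$$
Let $\xi$ be Poisson with mean $n_jr$, and let $t=N/(4n_j)$. Since $e^t-1\le2t$,
$$\mathbf E\Big[\frac\xi{n_j}e^{t\xi}\Big]\le2re^{Nr/2},\qquad\mathbf E\Big[\frac{(\xi-1)^+}{n_j}e^{t\xi}\Big]\le2r(1\wedge n_jr)e^{Nr/2}.$$
The second bound uses $(\xi-1)^+\le\min\{\xi,\xi(\xi-1)\}$.

In (2.2), the constraints on the coordinates other than $m_j$ contribute the factor
$$Nre^{-Nr}\ \text{ if }i=0,\qquad e^{-N_{i-1}r}(1-e^{-n_ir})\ \text{ if }0<i<j,\qquad e^{-N_{j-1}r}\ \text{ if }i=j.$$
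Thus, in each case, the events $m\ne0$ contribute at most the integral of $2r(1\wedge n_ir)$ against the sum, respectively the absolute difference, of the two Lévy measures.

Deaths matter only if $i=j$. Then $y=1/n_j$, and $q_j(0)=b+\pi(\phi)$ with $0\le\phi\le r(1\wedge N_jr)$. Now (2.16) follows from (i), (2.7), (2.8) and $|\lambda|\le C\varepsilon\Lambda$.

*Step 2: the drift.* Put $\Xi=\kappa L^{-3}\theta_jv$, so that $\Xi\le\kappa\theta v$. Since $v\ge L^{-p}$, (2.15) gives
$$\Xi\ge L^{p+2}\theta_j/C,\qquad\Xi\ge\kappa\varepsilon L^{-p-2}.$$
Subtracting the two forms of (2.14), we get
$$\begin{aligned}
\mathcal GD_j(\chi)={}&D_j\big(\tfrac12\Delta\chi-b'\chi\big)-Z_j\big((b-b')\chi\big)\\
&+\sum_{i<j}(Z_i-Z_j)\big((a_i-a_i')\chi\big)+\sum_{i<j}(D_i-D_j)(a_i'\chi).
\end{aligned}$$
By (2.12), the first two terms are bounded by $CL^9\theta_j$ and $C\varepsilon v$. By (2.6) and (2.7), the third is bounded by
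$$CL^{-p-7}\sum_{i<j}\|(a_i-a_i')\chi\|_{BL}\le CL^{-p-3}\varepsilon\Lambda\kappa.$$
All three bounds are $o(\Xi)$.

For $i<j$, (2.7) shows that $a_i$ and $a_i'$ differ from $\bar a_i$ by at most $CL^{-4}\Lambda\kappa$ on the support of $\chi$. Also $V_i(\chi)+V_j(\chi)\le2\theta_jv$. So replacing $a_i'$ by $\bar a_i$ in the last term costs $o(\Xi)$, and
$$\mathcal GD_j(\chi)=\sum_{i<j}\bar a_i\big(D_i(\chi)-D_j(\chi)\big)+o(\Xi).$$

Now consider $V_j(\chi)$. The motion and rule 3 contribute the right side of (2.14) with $U$ in place of $Z$, plus its primed version with $U'$. These terms are estimated as above. By (2.12), (2.15) and (2.16), the one-sided events of rule 2 contribute at most $C\varepsilon\Lambda^2n_j^{\alpha-1}v=o(\kappa\theta_jv)$. Hence
$$\mathcal GV_j(\chi)\le\sum_{i<j}\bar a_i\big(V_i(\chi)-V_j(\chi)\big)+o(\kappa\theta_jv).$$
We have $V_0=D_0=0$, and $\theta_i\le\theta_j/4$ for $i<j$. So (2.11) gives, in all three cases,
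$$\mathcal GS\le\kappa\big[-S+(\tfrac14+o(1))\theta v\big].\tag{2.17}$$

*Step 3: second order terms.* We bound $e^{-uS}\mathcal Ge^{uS}-u\mathcal GS$. Note that $u\le L^{p+3}/\varepsilon=NL^{-5}$. The motion contributes
$$\frac{u^2}{2n_j}V_j(|\nabla\chi|^2)\le CuL^9\theta_j=o(u\Xi).$$
Only rule 3 and the one-sided events change $S$, and they change it by $\pm y\chi(x)$. We have
$$e^{\pm uy\chi}-1\mp uy\chi\le u^2y^2\chi e^{uy}\le Cu^2N^{-1}\chi\,ye^{Ny/4}.$$
By (2.16) and (2.15), the jumps therefore contribute at most
$$\frac{Cu^2}N\Lambda^2n_j^{\alpha-1}\sum_{i\le j}\big(V_i(\chi)+\varepsilon Z_i(\chi)\big)\le CuL^{-4}\kappa\theta_jv=o(u\Xi).$$
Together with (2.17), this proves the lemma. ∎

**Proposition 2.2.** *$\mathbf Q(\tau\le T)=o(1)$.*

**Proof.** By Lemma 2.2, which applies to both systems, and by Proposition 2.1(c), conditions (2.5) and (2.6) hold on $[0,T]$ with probability $1-o(1)$. The three rules preserve $V_0=0$. It remains to consider (2.11).

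In the notation of Lemma 2.6, put $w=u\theta/2=L^{p+1}/2$. Applying (2.3) with $s=(e^{-w\chi/N},1,\dots,1)$, we get
$$e^{wv}\mathcal Ge^{-wv}=Z_0\Big(-\frac w2\Delta\chi+\frac{w^2}{2N}|\nabla\chi|^2+e^{w\chi/N}\Psi\big(N(1-e^{-w\chi/N})\big)\Big)\le CL^{2p+3}.$$
This is $o(u\kappa\theta v)$, by (2.15) and $u\theta v\ge L$.

The variable $S$ depends only on unmatched particles, and $v$ only on particles of level $0$. No event changes both. Hence $Y=u(S-\theta v/2)$ satisfies, in good states and for large $L$,
$$\mathcal Ge^Y=e^Y\big(e^{-uS}\mathcal Ge^{uS}+e^{wv}\mathcal Ge^{-wv}\big)\le-\kappa Ye^Y\le\kappa\le K.$$
Since $Y_0\le0$, Itô's formula and Fatou's lemma give $\mathbf Q[e^{Y_{\tau\wedge T}}]\le1+KT$.

If $\tau\le T$ and $S\ge\theta v$ at time $\tau$, then $Y_\tau\ge L/2$. This has probability at most $(1+KT)e^{-L/2}$. There are at most $CL^{5d}$ choices of $S$, and $K$ is a fixed power of $L$. ∎

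### 2.3 Uniqueness for the $(\mathcal L,\mu_0)$-martingale problem

Define a second law $\mathbf Q'$ for the pair by changing the rates of the level $0$ particles up to $\tau$. In rule 1, use $q_0'(m)$ in place of $q_0(m)$. In rule 2, multiply the rates of the two transitions in which $\eta'$ takes part by $q_0'(m)/\tilde q_0(m)$. Under $\mathbf Q'$ every particle of $\eta'$ has the rates $q_i'$, so $\eta'$ is $\mathcal S(\Pi^0)$.

**Lemma 2.7.** *The laws under $\mathbf Q$ and $\mathbf Q'$ of the pair stopped at $\tau\wedge T$ are within $o(1)$ in total variation.*

**Proof.** Let $\beta_e$ and $\beta_e'$ be the rates of a transition $e$ under the two laws, and put $h=\sum_e(\sqrt{\beta_e}-\sqrt{\beta_e'})^2$. The motions are the same, and the total rates are bounded in good states. The likelihood of a stopped path is the product of the rates of its transitions, times $\exp\{-\int\sum_e\beta_e\,dt\}$. So, if $\mathbf Q''$ has the rates $\sqrt{\beta_e\beta_e'}$, the stopped laws satisfy
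$$\int\sqrt{d\mathbf Q\,d\mathbf Q'}=\mathbf Q''\Big[\exp\Big\{-\frac12\int_0^{\tau\wedge T}h_t\,dt\Big\}\Big].$$
It suffices to show that $h=o(1)$ in good states.

A level $0$ particle at $x$ contributes to $h$ the amount
$$\big(\sqrt{q_0(0)}-\sqrt{q_0'(0)}\big)^2+\sum_{m_0=1}\big(\sqrt{\tilde q_0(m)}-\sqrt{q_0'(m)}\big)^2+\sum_{m_0\ge2}\big(\sqrt{q_0(m)}-\sqrt{q_0'(m)}\big)^2.$$
Let $\alpha=\alpha(Z_I',x)$. By (i), (2.8) and (2.10), the first term is at most $C\varepsilon^2\Lambda^2N^{\alpha-1}$.

For the two sums we use the triangle inequality in $L^2$, in the form
$$\big(\sqrt{\pi(\phi)}-\sqrt{\pi'(\phi)}\big)^2\le\int\phi\,\big(\sqrt{d\pi}-\sqrt{d\pi'}\big)^2,\qquad\phi\ge0.$$
Applied to $\tilde\pi$ and $\pi'$, it bounds the first sum by $N^{-1}\lambda^2\pi'([1/N,2/N])\le C\varepsilon^2\Lambda^2N^{\alpha-1}$. A Poisson variable of mean $Nr$ exceeds $1$ with probability at most $1\wedge N^2r^2$. So (2.9) bounds the second sum by $C(\varepsilon^2\Lambda N^{\alpha-1}+\varepsilon/N)$.

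There are fewer than $NL$ particles of level $0$. By (2.1),
$$h\le CL\big(\varepsilon^2\Lambda^2N^{\alpha_1}+\varepsilon\big)=C\Lambda^2L^{2p+17}N^{\alpha_1-2}+CL\varepsilon=o(1).\qquad∎$$

**Theorem 2.1.** *Suppose (i)–(iii) hold uniformly and $\mu_0\in M_*$. Then any two solutions of the $(\mathcal L,\mu_0)$-martingale problem have the same law.*

**Proof.** Let $f\in\mathcal D$. On $\{\tau>T\}$ we have $Z_0=Z_0'$ at time $T$. Proposition 2.1(b), Proposition 2.2 and Lemma 2.7 give
$$\mathbf E\exp\big\{-X_T\big(N(1-e^{-f/N})\big)\big\}=\nu_T\big(e^{-Z_0(f)}\big)=\mathbf Q'\big[e^{-Z_0(\eta_T')(f)}\big]+o(1).$$
The left side tends to $\mathbf Ee^{-X_T(f)}$. The expectation on the right is determined by $\mathcal S(\Pi^0)$, and so does not involve $X$. Thus the law $Q_T(\mu_0,\cdot)$ of $X_T$ is the same for all solutions. Its Laplace functional is a limit of Borel functions of $\mu_0$.

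By bounded pointwise approximation, countably many $f\in\mathcal D$ determine the martingale problem. So a regular conditional law of $X_{s+\cdot}$, given the past at time $s$, almost surely solves the problem started from $X_s$. By Lemma 2.1, $X_s\in M_*$. Hence $X$ is Markov with transition kernels $Q_t$, and its law is determined. ∎

## 3 Existence

### 3.1 Approximation by particle systems

Suppose (i)–(iii) hold uniformly. For large $n$, let $X^{(n)}$ be the empirical measure of the following system of Brownian particles of mass $1/n$. It starts from a Poisson random measure with intensity $n\mu_0$. In state $\mu$, a particle at $x$ dies at rate $\Psi(\mu,x,n)/n$. It is replaced by $m\ge2$ particles at rate
$$\frac1n\int e^{-nr}\frac{(nr)^m}{m!}\,\pi(\mu,x,dr).$$
These are the rates (2.2) with a single level.

**Theorem 3.1.** *For $\mu_0\in M_*$, the processes $X^{(n)}$ converge in law in $D([0,\infty),M)$ to a solution of the $(\mathcal L,\mu_0)$-martingale problem.*

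**Proof.** By (2.4), $e^{-Ct}X_t^{(n)}(\varphi_1)$ is a supermartingale, with $C$ independent of $n$. The sets $\{\mu:\mu(\varphi_1)\le R\}$ are compact in $M$, so the compact containment condition holds.

By (2.3), the generator of $X^{(n)}$ satisfies
$$\mathcal L_nF_f(\mu)=e^{-\mu(f)}\mu\Big(-\tfrac12\Delta f+\tfrac1{2n}|\nabla f|^2+e^{f/n}\Psi\big(\mu,\cdot,n(1-e^{-f/n})\big)\Big).$$
Since $\inf f>0$, we have $\sup_\mu|\mathcal L_nF_f-\mathcal LF_f|\to0$.

The constants and the $F_f$ span an algebra that separates the points of $M$. Compact containment, together with the uniform boundedness of $\mathcal L_nF$ for each $F$ in such an algebra, implies relative compactness [11, Theorems 3.9.1 and 3.9.4].

By (i)–(iii), $\Psi$ is uniformly continuous on $M\times\mathbb R^d\times[0,z]$ for each $z$. So $\mathcal LF_f$ is bounded and continuous. The martingale identities therefore pass to any limit point, first at times that are not fixed discontinuities, and then at all times by right continuity. By Theorem 2.1 there is only one limit point. ∎

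### 3.2 Removal of the uniformity assumption

**Theorem 3.2.** *Let $d\ge1$, let $b$ be bounded below, and assume (i)–(iii). For every $\mu_0\in M_*$, the $(\mathcal L,\mu_0)$-martingale problem has a solution, and its law is unique. These laws form a strong Markov family on $M_*$.*

**Proof.** For $\mu\in M$ we have $\|\mu\|=\mu(1)$. Hence $\mu\mapsto(1\wedge R/\mu(1))\mu$ is a radial retraction, and it is $2$-Lipschitz. Compose the coefficients with this map, and call the resulting operator $\mathcal L^R$. It satisfies (i)–(iii) uniformly. By Theorems 2.1 and 3.1, its martingale problem has a unique solution $\mathbf P^R_\mu$ for each $\mu\in M_*$. This law is Borel in $\mu$, being the limit of the laws of $X^{(n)}$.

Let $\sigma_R=\inf\{t:X_t(1)\vee X_{t-}(1)\ge R\}$. Take a solution for $\mathcal L$, or for $\mathcal L^{R'}$ with $R'\ge R$. By Lemma 2.1, $X_{\sigma_R}\in M_*$ on $\{\sigma_R<\infty\}$. So we may continue it after $\sigma_R$ with the law $\mathbf P^R_{X_{\sigma_R}}$. The operators agree before $\sigma_R$, and the new process therefore solves the problem for $\mathcal L^R$. Thus the original solution has the law $\mathbf P^R_{\mu_0}$ up to $\sigma_R$. Since $\sigma_R\to\infty$ for every càdlàg path, uniqueness follows.

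Lemma 2.1 also gives $\mathbf P^R_{\mu_0}(\sigma_R\le T)\le C/R$, with $C$ independent of $R$. By the consistency just proved, $\mathbf P_{\mu_0}^R$ converges in total variation on every bounded time interval. The limit agrees with $\mathbf P_{\mu_0}^R$ up to $\sigma_R$, so it is a solution for $\mathcal L$. It is Borel in $\mu_0$. Conditioning at a bounded stopping time, as in the proof of Theorem 2.1, and using uniqueness gives the strong Markov property. ∎

## 4 Examples

Let $W:\mathbb R^d\times\mathbb R^d\to\mathbb R^n$ be bounded, with bounded continuous derivatives $\nabla_xW$, $\nabla_yW$ and $\nabla_x\nabla_yW$. Put $W\mu(x)=\int W(x,y)\mu(dy)$. Then $\|W\mu-W\nu\|_{BL}\le C\|\mu-\nu\|$. By the chain rule, $G(x,W\mu(x))$ is regular on sets of bounded mass whenever $G(x,w)$ is $C^2$ and is bounded, with its first two derivatives, for bounded $w$.

**Example 4.1.** Let $G_0,G_1,G_2$ be such functions. Suppose $G_0$ is bounded below, $\inf G_1>0$, and $G_2$ takes values in a compact subset of $(1,2)$. Consider
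$$\Psi(\mu,x,z)=G_0(x,W\mu(x))\,z+G_1(x,W\mu(x))\,z^{G_2(x,W\mu(x))}.$$
This has the form (1.2), with $\pi(dr)=G_1\,r^{-1-G_2}dr/\Gamma(-G_2)$, where $\Gamma$ is now the gamma function. Conditions (i) and (ii) are immediate. Condition (iii) holds because $\int_1^\infty(1+\log r)^2r^{-\alpha_0}dr<\infty$.

So Theorem 3.2 applies in every dimension. It includes stable branching with logistic competition and a crowding-dependent rate,
$$\Psi(\mu,x,z)=\big(W_1\mu(x)-b_0\big)z+\big(\gamma_0+W_2\mu(x)\big)z^\alpha,\qquad W_1,W_2\ge0,\quad\gamma_0>0.$$
Truncated and tempered stable kernels are covered in the same way.

**Remark 4.1.** The bound $\alpha_0>1$ supplies the restoring rate in (2.15). The bound $\alpha_1<2$ makes the change of measure in Lemma 2.7 negligible. The proof does not cover the quadratic case $\Psi=\gamma(\mu,x)z^2$, or coefficients that depend on the pointwise density of $\mu$.
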